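\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{{\mathbb T}^2}
\newcommand{\A}{{\mathcal A}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\title[Nonlinear Instability for the Inviscid and Dissipative QG]{Nonlinear Instability for the Quasi-Geostrophic Equation with Arbitrary or No Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth steady state of the quasi-geostrophic equation with unstable spectrum is nonlinearly unstable in the energy norm, whether the dissipation is subcritical, critical, supercritical or absent. No relation between the growth rate and the Lyapunov exponent of the flow is needed, and the escape occurs at the time predicted by the linear theory.
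\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When a stratified fluid rotates rapidly and has uniform potential vorticity, its motion is determined to leading order by the temperature on the boundary. This temperature obeys the surface quasi-geostrophic (QG) equation; see Held et al \cite{HPGS} for the physical background. We consider it on the torus $\T=(\mathbb R/2\pi\mathbb Z)^2$ as a member of the family
\begin{align}
&\partial_t\Theta+U\cdot\nabla\Theta+\kappa(-\Delta)^\beta\Theta=f,\label{eq:QG}\\
&U=\nabla^\perp\Lambda^{-\alpha}\Theta,\qquad \Lambda=(-\Delta)^{1/2},\quad\nabla^\perp=(\partial_2,-\partial_1),\label{eq:law}
\end{align}
where $\kappa\ge0$, $0<\beta\le1$, $0<\alpha\le2$, and $f$ is a steady force. The QG equation is the case $\alpha=1$. The case $\alpha=2$ is the 2D Euler or Navier-Stokes equation in vorticity form.

Mathematical interest in the QG equation goes back to Constantin et al \cite{CMT}, who pointed out its analogy with the 3D Euler equations. For $\kappa>0$ the exponent $\beta=1/2$ is critical, and global regularity in that case is due to Caffarelli and Vasseur \cite{CV} and Kiselev et al \cite{KNV}. No such theorem is available for $\beta<1/2$ or for $\kappa=0$. Global weak solutions in $L^2$ always exist, by Resnick \cite{R} and, for $\alpha<1$, Chae et al \cite{CCCGW}.

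This article concerns the passage from linear to nonlinear instability of a steady state in the energy space $L^2$. For the Navier-Stokes equations this was carried out by Yudovich \cite{Y} and Friedlander et al \cite{FPS}. Friedlander, Pavlovi\'c and Vicol \cite{FPV} proved it for the critically dissipative QG equation, closing a bootstrap argument by means of a global bound on $\|\nabla\Theta\|_{L^\infty}$. Bulut and Dong \cite{BD} extended the $L^2$ result to logarithmically supercritical dissipation. For $\beta<1/2$ they obtained instability in the stronger norm $H^{2-2\beta}$.

Without dissipation there is a further obstacle. Let $\lambda$ be the largest real part of the $L^2$ spectrum and $\mu$ the Lyapunov exponent of the steady velocity field. In Sobolev spaces of positive order the essential spectrum extends into the right half plane by an amount proportional to $\mu$; see Friedlander and Shvydkoy \cite{FS}. If $\lambda<\mu$, the unstable eigenfunctions cannot be expected to be Lipschitz. The general methods of Friedlander et al \cite{FSV} and Grenier \cite{G}, and the unstable manifold theorems of Lin and Zeng \cite{LZ} and Shatah and Zeng \cite{SZ}, all work with regular eigenfunctions or with a spectral gap in a space of regular functions. They are suited to dissipative problems and to flows with small $\mu$, but not to this regime. (Unstable QG vortices, for which $\mu=0$, are constructed in \cite{CFMS}.) For the 2D Euler equations, Bardos et al \cite{BGS} assumed $\lambda>\mu$, and Lin \cite{L} removed this assumption; see also \cite{VF}. Lin's theorem is the one that applies to the Taylor-Green vortex, which has $0<\lambda<\mu$ by Cao-Labora et al \cite{CCDV}. Its proof uses that the velocity is one derivative smoother than the transported scalar, which is false for QG.

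Our main result is that linear instability implies nonlinear instability in $L^2$ for all $\kappa\ge0$, $\beta$ and $\alpha$, with no additional hypothesis. In particular it holds for the inviscid QG equation, with or without a force. It applies to every weak solution that satisfies the energy inequality, the instability is visible in finitely many Fourier modes, and the escape time is determined up to a bounded error. We also prove a converse, and a version that is uniform as $\kappa\to0$. We show that the escaping solutions remain smooth if $\kappa>0$, and for inviscid QG if $\lambda>\mu$. For inviscid QG with $\lambda\le\mu$ we do not know whether they remain smooth, and the instability theorem does not depend on the answer.

We use the bootstrap scheme that originates with Guo and Strauss \cite{GS}. As in \cite{L}, a weak and a strong norm are estimated together. The ingredient that closes the argument here is that an \emph{arbitrarily small} loss of regularity suffices. By the cancellation underlying Resnick's weak solutions, the energy production is controlled by $\|\theta\|_{H^{-\sigma}}\|\theta\|_{L^2}$ for any small $\sigma>0$. Over a unit time, the nonlinear and linear evolutions differ in $H^{-\sigma}$ by $O(\|\theta\|_{L^2}^{1+\sigma/4})$. Finally, for small $\sigma$ the linear growth rate in $H^{-\sigma}$ is still $\lambda$, however large $\mu$ may be. No derivative of the nonlinear solution is estimated.

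\subsection*{Organization of the paper}
Section~\ref{sec:form} contains the definitions and the statements. Section~\ref{sec:lin} treats the linearized operator, and Section~\ref{sec:main} proves the main result, Theorem~\ref{thm:main}. The converse and the uniform version are proved in Section~\ref{sec:further}, where we also exhibit unstable inviscid states with $\mu/\lambda$ arbitrarily large. Section~\ref{sec:reg} deals with regularity up to the escape time.

\section{Notation and formulation of the results}\label{sec:form}

Data and solutions are real and have zero mean; we complexify when discussing spectra. We write $\|h\|_s^2=\sum_{k\ne0}|k|^{2s}|\hat h_k|^2$ for the norm of $H^s$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and inner product of $L^2=H^0$. The projection onto the modes $|k|\le n$ is $\Pi_n$.

Let $\theta_0\in C^\infty(\T)$ be a steady solution of \eqref{eq:QG}--\eqref{eq:law}, with velocity $q_0$. Writing $\Theta=\theta_0+\theta$ and $q=\nabla^\perp\Lambda^{-\alpha}\theta$, we obtain
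\begin{align}\label{eq:pert}
\partial_t\theta=L\theta+N(\theta),\qquad\theta(0)=v,
\end{align}
where
\begin{align*}
L=M-\kappa\Lambda^{2\beta},\qquad M\theta=-q_0\cdot\nabla\theta-q\cdot\nabla\theta_0,\qquad N(\theta)=-q\cdot\nabla\theta .
\end{align*}
We have $M\theta=B(\theta_0,\theta)$ and $N(\theta)=\frac12B(\theta,\theta)$ for the symmetric bilinear map
\begin{align*}
\widehat{B(g,h)}_k=\sum_{j+l=k}b(j,l)\hat g_j\hat h_l,\qquad b(j,l)=(j^\perp\cdot l)\big(|j|^{-\alpha}-|l|^{-\alpha}\big),
\end{align*}
with $j^\perp=(j_2,-j_1)$. Since $|j^\perp\cdot l|\le|j+l|\min(|j|,|l|)$, the mean value theorem gives $|b(j,l)|\le\alpha|j+l|^2\min(|j|,|l|)^{-\alpha}$. Hence $B$ extends to $L^2\times L^2$ with
\begin{align}\label{eq:B}
\|B(g,h)\|_{-4}\le C\|g\|\,\|h\|,
\end{align}
and each Fourier coefficient of $N(\theta)$ is weakly sequentially continuous on $L^2$. Let $K=\frac12(M+M^*)$. By Lemma~\ref{lem:sym} below, $K$ is compact on $L^2$.

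\begin{definition}
An admissible solution is a weakly continuous function $\theta:[0,\infty)\to L^2$, belonging to $L^2_{\rm loc}([0,\infty);H^\beta)$ if $\kappa>0$, which solves \eqref{eq:pert} in distributions and satisfies
\begin{align}\label{eq:energy}
\|\theta(t)\|^2+2\kappa\int_{t_0}^t\|\theta\|_\beta^2\le\|\theta(t_0)\|^2+2\int_{t_0}^t(K\theta,\theta)
\end{align}
for $t_0=0$ and all $t\ge0$. It is strongly admissible if \eqref{eq:energy} also holds for a.e.\ $t_0$ and all $t\ge t_0$.
\end{definition}

Testing the equation with $\theta_0$ shows that \eqref{eq:energy} is the usual energy inequality for $\Theta$. The Galerkin method, as in \cite{R,CCCGW}, yields an admissible solution for each $v\in L^2$, strongly admissible if $\kappa>0$: one passes to the limit using the weak continuity of $N$ and the compactness of $K$. Solutions in $C([0,\infty);H^1)$ have $\partial_t\theta\in C([0,\infty);H^{-1})$, so they satisfy \eqref{eq:energy} with equality. Finally, an admissible solution coincides with a smooth solution having the same data as long as the latter exists. Indeed, testing with the smooth solution shows that their difference $w$ obeys $\|w(t)\|^2\le C\int_0^t\|w\|^2$.

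We use the notion of stability of \cite{FPS,FPV}.

\begin{definition}
The state $\theta_0$ is $(X,L^2)$ nonlinearly stable if for each $\rho>0$ all $v\in X$ with sufficiently small $L^2$ norm give rise to a solution $\theta\in C([0,\infty);X)$ of \eqref{eq:pert} with $\|\theta(t)\|<\rho$ for all $t$. Otherwise it is $(X,L^2)$ Lyapunov unstable.
\end{definition}

Let $\lambda$ be the supremum of $\RE\zeta$ over the $L^2$ spectrum of $L$. If $\lambda>0$, the spectrum on the line $\RE\zeta=\lambda$ consists of finitely many isolated eigenvalues of finite multiplicity (Lemma~\ref{lem:spec}). We denote by $P\neq0$ the associated Riesz projection.

\begin{theorem}\label{thm:main}
Let $\kappa\ge0$, $0<\beta\le1$, $0<\alpha\le2$, and suppose that $\lambda>0$. Then $\theta_0$ is $(H^s,L^2)$ Lyapunov unstable for every $s\ge1$.

More precisely, there exist $\delta,\rho_0,C,n_0>0$, and for each $\rho\in(0,\rho_0]$ an $\eps_0>0$, with the following property. Let $v\in L^2$ satisfy
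\begin{align}\label{eq:cusp}
0<\|v\|\le\eps_0,\qquad\|Pv\|\ge\|v\|^{1+\delta},
\end{align}
and let $T$ be the first time at which $\|e^{TL}Pv\|=\rho$. Then every admissible solution with $\theta(0)=v$ satisfies
\begin{align}
&\|\theta(t)\|\le C\rho\,e^{-\lambda(T-t)/2}\quad\mbox{for }0\le t\le T,\label{eq:before}\\
&\|\theta(T)-e^{TL}Pv\|\le C\rho^{1+\delta},\qquad\|\Pi_{n_0}\theta(T)\|\ge\rho/2.\label{eq:escape}
\end{align}
\end{theorem}

The first assertion for $\alpha=\kappa=s=1$, $\beta=1/2$ is the theorem of \cite{FPV}. Condition \eqref{eq:cusp} holds for $v=\eps\phi$ and small $\eps$ whenever $P\phi\ne0$. Such directions are open and dense in $L^2$, and they include a trigonometric polynomial. Thus data that are small in every $C^k$ escape in every Sobolev norm, including the negative ones. By the Jordan decomposition, $\|e^{tL}P\phi\|$ is comparable to $(1+t)^\nu e^{\lambda t}$ for an integer $\nu=\nu(\phi)\ge0$, so that
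\begin{align*}
T=\lambda^{-1}\big(\log(1/\eps)-\nu\log\log(1/\eps)\big)+O(1)\qquad\mbox{as }\eps\to0.
\end{align*}
By \eqref{eq:before}, no admissible solution escapes more than a bounded time earlier.

The next result shows that escape in time $O(\log(1/\eps))$ is in fact equivalent to $\lambda>0$.

\begin{theorem}\label{thm:conv}
Let $\theta$ denote an admissible solution with data $v\in L^2$.
\begin{enumerate}
\item If $\lambda\le0<\gamma$, there exist $\rho_0,C>0$ such that $\|\theta(t)\|\le Ce^{\gamma t}\|v\|$ as long as $e^{\gamma t}\|v\|\le\rho_0$.
\item If $\kappa>0$ and $\lambda<\gamma<0$, there exist $\rho_0,C>0$ such that the same bound holds for all $t\ge0$, provided that $\|v\|\le\rho_0$ and $\theta$ is strongly admissible.
\end{enumerate}
\end{theorem}

An inviscid instability persists, with uniform constants, under small dissipation and small changes of the steady state.

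\begin{theorem}\label{thm:unif}
Let $\alpha=1$, and suppose that the inviscid linearization about $\theta_0$ has $\lambda>0$. There exist $\delta,\rho,C>0$ and a trigonometric polynomial $\phi$ with the following property. Let $\kappa\ge0$ and $\tilde\theta_0\in C^\infty$ satisfy $\kappa+\|\nabla(\tilde\theta_0-\theta_0)\|_{L^\infty}\le\delta$, and let $f$ be the force for which $\tilde\theta_0$ is steady. Then for $0<\eps<1/2$ every admissible perturbation of $\tilde\theta_0$ with data $\eps\phi$ satisfies $\|\theta(t)\|\ge\rho$ at some time $t\le C\log(1/\eps)$.
\end{theorem}

For the last statement, let $X_t$ be the flow of $q_0$ and $\mu=\lim_{t\to\infty}t^{-1}\log\|DX_t\|_{L^\infty}$.

\begin{theorem}\label{thm:reg}
Suppose that either \emph{(a)} $\kappa>0$ and $\lambda>0$, or \emph{(b)} $\kappa=0$, $\alpha=1$ and $\lambda>\mu$. Let $\phi\in C^\infty$ with $P\phi\ne0$. If $\rho$ is small and $\eps\le\eps_0(\rho,\phi)$, then the solution in Theorem~\ref{thm:main} with $v=\eps\phi$ is unique and smooth on $[0,T]$, and $\|\nabla\theta(t)\|_{L^\infty}\le C\rho$ there.
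\end{theorem}

\section{Linearized QG}\label{sec:lin}

All the properties of $L$ that we need follow from one estimate on Fourier coefficients. It is important that the top order term carries the factor $|s|$.

\begin{lemma}\label{lem:sym}
Let $M_s=\Lambda^sM\Lambda^{-s}$. For $|s|\le S$ and smooth $g$ we have
\begin{align}\label{eq:sym}
\|(M_s+M_s^*)g\|\le C_S\big(|s|\,\|g\|+\|g\|_{-\alpha}\big).
\end{align}
In particular $\|Kg\|\le C\|g\|_{-\alpha}$, and $K$ is compact on $L^2$.
\end{lemma}

\begin{proof}
For $k,l\ne0$ with $k\neq l$, put $j=k-l$ and $r=|k|/|l|$. The $(k,l)$ entry of $M_s$ is $r^sb(j,l)\hat\theta_{0,j}$, and the diagonal entries vanish. Since $\theta_0$ is real and $j^\perp\cdot k=j^\perp\cdot l$, the $(k,l)$ entry of $M_s+M_s^*$ is
\begin{align*}
(j^\perp\cdot l)\,\hat\theta_{0,j}\Big[|j|^{-\alpha}(r^s-r^{-s})-|l|^{-\alpha}(r^s-r^{-s-\alpha})\Big].
\end{align*}
We have $r^{\pm1}\le2|j|$ and $|\log r|\le|j|/\min(|k|,|l|)\le2|j|^2/|l|$. Therefore
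\begin{align*}
|r^a-r^{a'}|\le C_S|a-a'|\,|j|^{S+4}|l|^{-1}\qquad\mbox{for }|a|,|a'|\le S+2,
\end{align*}
and the entry is bounded by $C_S|j|^{S+5}|\hat\theta_{0,j}|\,(|s|+|l|^{-\alpha})$. As $\theta_0$ is smooth, Young's convolution inequality gives \eqref{eq:sym}.
\end{proof}

Since $\Lambda^sM^*\Lambda^{-s}=M_{-s}^*$, smooth solutions of either $\partial_th=Lh$ or $\partial_th=L^*h$ satisfy
\begin{align}\label{eq:Hs}
\frac{d}{dt}\|h\|_s^2+2\kappa\|h\|_{s+\beta}^2\le C_S\big(|s|\,\|h\|_s+\|h\|_{s-\alpha}\big)\|h\|_s,\qquad|s|\le S.
\end{align}
The same bound holds for the Galerkin truncations, and $L,L^*$ map $H^{s+2}$ into $H^s$. It follows that $e^{tL}$ and $e^{tL^*}$ are mutually dual $C_0$-semigroups on every $H^s$, $s\in\mathbb R$, with $C^\infty$ as a core.

We recall a standard result on quasi-compact semigroups \cite[Section V.3]{EN}. Suppose that $e^{tL}$ is, for each $t>0$, the sum of a compact operator and an operator of norm at most $e^{\omega t}$, and let $\gamma>\omega$. Then the spectrum of $L$ in $\RE\zeta\ge\gamma$ consists of finitely many isolated eigenvalues of finite algebraic multiplicity. If none has real part $\gamma$, and $P_\gamma$ is the Riesz projection associated with them, then
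\begin{align}\label{eq:dich}
\|e^{tL}(I-P_\gamma)\|_{L^2\to L^2}\le Ce^{\gamma t},\qquad t\ge0.
\end{align}
Here $P_\gamma=0$ if $\gamma>\lambda$.

\begin{lemma}\label{lem:spec}
Let $\gamma_0>0$ if $\kappa=0$, and $\gamma_0\in\mathbb R$ if $\kappa>0$. The preceding conclusions hold for all $\gamma\ge\gamma_0$. Moreover, there is $\sigma\in(0,\alpha]$ such that for every $\gamma\ge\gamma_0$ which is not the real part of an eigenvalue, the range of $P_\gamma$ lies in $H^\sigma$, the projection $P_\gamma$ is bounded from $H^{-\sigma}$ to $H^\sigma$, and
\begin{align}\label{eq:weakdich}
\|e^{tL}(I-P_\gamma)\|_{H^{-\sigma}\to H^{-\sigma}}\le C_\gamma e^{\gamma t},\qquad t\ge0.
\end{align}
If $\kappa>0$, these statements hold for every $\sigma>0$.
\end{lemma}

\begin{proof}
The operator $L-K$ generates a contraction semigroup on $L^2$, and
\begin{align*}
e^{tL}-e^{t(L-K)}=\int_0^te^{(t-\tau)(L-K)}Ke^{\tau L}\,d\tau
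\end{align*}
is compact because $K$ is. So we may take $\omega=0$. If $\kappa>0$, then \eqref{eq:Hs} with $s=0$ and $s=\beta$ shows that $e^{tL}$ maps $L^2$ into $H^\beta$ for $t>0$, and $\omega$ is arbitrary.

Next we claim that for some $c<\gamma_0$ and $\sigma\in(0,\alpha]$, both linear evolutions satisfy $\frac{d}{dt}\|h\|_\sigma^2\le2c\|h\|_\sigma^2+C\|h\|^2$. If $\kappa=0$, take $\sigma$ so small that $C_2\sigma\le\gamma_0/2$ in \eqref{eq:Hs}, and use $\|h\|_{\sigma-\alpha}\le\|h\|$. The claim follows with $c=\gamma_0/2$. If $\kappa>0$, it holds for any $\sigma>0$ and any $c$, by interpolating $H^\sigma$ between $L^2$ and $H^{\sigma+\beta}$. Thus we have an inequality of Lasota-Yorke type,
\begin{align}\label{eq:LY}
\|h(t)\|_\sigma^2\le e^{2ct}\|h(0)\|_\sigma^2+C\int_0^te^{2c(t-\tau)}\|h(\tau)\|^2\,d\tau .
\end{align}

Let $E$ be the range of $P_\gamma$. On this finite dimensional space $e^{tL}$ is a group, and $\|e^{-tL}|_E\|=o(e^{-\gamma t})$ as $t\to\infty$. By density $P_\gamma(C^\infty)=E$, so there is a linear map $J:E\to C^\infty$ with $P_\gamma J=I$. Fix $z\in E$ and set $h_n(\tau)=e^{\tau L}Je^{-nL}z$. Then
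\begin{align*}
h_n(\tau)=e^{-(n-\tau)L}z+e^{\tau L}(I-P_\gamma)Je^{-nL}z .
\end{align*}
By \eqref{eq:dich}, $h_n(n)\to z$ in $L^2$, and $\|h_n(\tau)\|\le Ce^{-\gamma(n-\tau)}$ for $0\le\tau\le n$. Also $\|h_n(0)\|_\sigma\le Ce^{-\gamma n}$. Since $c<\gamma$, \eqref{eq:LY} shows that $h_n(n)$ is bounded in $H^\sigma$. Hence $z\in H^\sigma$.

The same argument applies to $L^*$ and $P_\gamma^*$. Therefore $P_\gamma=\sum_i(\cdot,\psi_i)\phi_i$ is a finite sum with $\phi_i,\psi_i\in H^\sigma$. Finally, apply \eqref{eq:LY} to $e^{tL^*}(I-P_\gamma^*)h$ with $h\in H^\sigma$, and use the adjoint of \eqref{eq:dich}. This bounds $e^{tL^*}(I-P_\gamma^*)$ on $H^\sigma$ by $Ce^{\gamma t}$, and \eqref{eq:weakdich} follows by duality.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section $0<\sigma\le\alpha$ and $\eta=\sigma/4$. We first compare the nonlinear and linear evolutions over a unit time.

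\begin{lemma}\label{lem:step}
Let $\theta$ be admissible, $0\le t_0\le t\le t_0+1$, and $m=\sup_{[t_0,t]}\|\theta\|$. Then
\begin{align*}
\|\theta(t)-e^{(t-t_0)L}\theta(t_0)\|_{-\sigma}\le Cm^{1+\eta}.
\end{align*}
\end{lemma}

\begin{proof}
Call the difference $d$. Clearly $\|d\|\le Cm$. Testing \eqref{eq:pert} with $e^{(t-\tau)L^*}\psi$, $\psi\in C^\infty$, gives $d=\int_{t_0}^te^{(t-\tau)L}N(\theta(\tau))\,d\tau$ in $H^{-4}$. So $\|d\|_{-4}\le Cm^2$ by \eqref{eq:B}. Now use $\|d\|_{-\sigma}\le\|d\|^{1-\eta}\|d\|_{-4}^\eta$.
\end{proof}

The errors are summed by a discrete Duhamel formula. With $t_n=\min(n,t)$,
\begin{align}\label{eq:duh}
\theta(t)-e^{tL}v=\sum_{0\le n<t}e^{(t-t_{n+1})L}\big(\theta(t_{n+1})-e^{(t_{n+1}-t_n)L}\theta(t_n)\big).
\end{align}

\begin{proposition}\label{prop:boot}
Suppose that $\gamma>0$, $\gamma_+<(1+\eta)\gamma$, and $\|e^{tL}\|_{H^{-\sigma}\to H^{-\sigma}}\le C_0e^{\gamma_+t}$. There exist $\rho_1,C>0$ with the following property. Let $v\in L^2$, and let $A$ be a positive continuous function such that
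\begin{align}\label{eq:A}
\|e^{tL}v\|\le C_0A(t),\qquad A(\tau)\le C_0e^{-\gamma(t-\tau)}A(t)\qquad(0\le\tau\le t).
\end{align}
If $A(T)\le\rho_1$, then every admissible solution with data $v$ satisfies
\begin{align}\label{eq:boot}
\|\theta(t)\|\le CA(t),\qquad\|\theta(t)-e^{tL}v\|_{-\sigma}\le CA(t)^{1+\eta}\qquad(0\le t\le T).
\end{align}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:sym} gives $2|(Kh,h)|\le C_K\|h\|_{-\sigma}\|h\|$. Hence by \eqref{eq:energy},
\begin{align*}
\|\theta(t)\|^2\le y(t):=\|v\|^2+C_K\int_0^t\|\theta\|_{-\sigma}\|\theta\|\,d\tau .
\end{align*}
The function $y$ is continuous, although $\|\theta\|$ need not be. Let $R>C_0$, so that $y(0)<R^2A(0)^2$, and suppose that $y\le R^2A^2$ on $[0,T']$ for some $T'\le T$. For $t\le T'$ we insert Lemma~\ref{lem:step} and \eqref{eq:A} into \eqref{eq:duh}, and obtain
\begin{align}
\|\theta(t)-e^{tL}v\|_{-\sigma}&\le C(RA(t))^{1+\eta}\sum_{0\le n<t}e^{(\gamma_+-(1+\eta)\gamma)(t-t_{n+1})}\notag\\
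&\le C(RA(t))^{1+\eta}.\label{eq:sum}
\end{align}
Since $A\le C_0\rho_1$ on $[0,T]$, it follows that $\|\theta(t)\|_{-\sigma}\le C(1+R^{1+\eta}\rho_1^\eta)A(t)$. Moreover $\|v\|^2+\int_0^tA^2\le CA(t)^2$ by \eqref{eq:A}. Therefore
\begin{align*}
y(t)\le C_1\big(1+R+R^{2+\eta}\rho_1^\eta\big)A(t)^2,
\end{align*}
with $C_1$ independent of $R$ and $\rho_1$. Fix $R$ such that $C_1(2+R)<R^2$, and then $\rho_1$ such that $R^{2+\eta}\rho_1^\eta\le1$. We get $y<R^2A^2$ on $[0,T']$. By continuity this holds on $[0,T]$, and \eqref{eq:boot} follows from it and \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The order in which the constants are chosen matters. First take $\sigma$ from Lemma~\ref{lem:spec} with $\gamma_0=\lambda/2$; this fixes $\eta$. Next take $\gamma\in(\lambda/2,\lambda)$ so close to $\lambda$ that $(1+\eta)\gamma>\lambda$ and there is no spectrum in $\gamma\le\RE\zeta<\lambda$. Then $P_\gamma=P$. Finally take $\gamma_+\in(\lambda,(1+\eta)\gamma)$. Since $P_{\gamma_+}=0$, the semigroup bound required in Proposition~\ref{prop:boot} is \eqref{eq:weakdich}.

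Let $Q=I-P$, let $E$ be the range of $P$, and set
\begin{align*}
\ell(t)=e^{tL}Pv,\qquad A(t)=\|\ell(t)\|+e^{\gamma t}\|Qv\|,\qquad F(t)=e^{\gamma t}\|Qv\|+A(t)^{1+\eta}.
\end{align*}
The eigenvalues of $L$ on $E$ have real part $\lambda>\gamma$. Together with \eqref{eq:dich}, this gives \eqref{eq:A} with $C_0$ independent of $v$. Suppose that $A(T)\le\rho_1$, and put $w=\theta-\ell$. By \eqref{eq:boot} and \eqref{eq:dich}, on $[0,T]$ we have
\begin{align}\label{eq:w}
\|\theta(t)\|\le CA(t),\qquad\|w(t)\|_{-\sigma}\le CF(t).
\end{align}

We now upgrade the second bound to $L^2$. The linear solution $\ell$ satisfies \eqref{eq:energy} with equality, by approximation with smooth data. We subtract this identity from the inequality for $\theta$, and use $\|w\|^2=\|\theta\|^2-\|\ell\|^2-2(w,\ell)$ and $\|\theta\|_\beta^2-\|\ell\|_\beta^2\ge2(w,\Lambda^{2\beta}\ell)$. The result is
\begin{align*}
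\|w(t)\|^2\le(Qv,v+Pv)-2(w(t),\ell(t))+2\int_0^t(Kw,\theta+\ell)-4\kappa\int_0^t(w,\Lambda^{2\beta}\ell).
\end{align*}
The last term is absent if $\kappa=0$. By Lemma~\ref{lem:spec}, the finite dimensional space $E$ lies in $H^\sigma$, and in $C^\infty$ if $\kappa>0$. Also $\|Kw\|\le C\|w\|_{-\sigma}$. So by \eqref{eq:w} each pairing at time $\tau$ is at most $CA(\tau)F(\tau)\le Ce^{-2\gamma(t-\tau)}A(t)F(t)$. We conclude that
\begin{align}\label{eq:wL2}
\|\theta(t)-\ell(t)\|^2\le CA(t)F(t),\qquad0\le t\le T.
\end{align}

Choose $\gamma_*\in(\gamma,\lambda)$ and $\delta\in(0,\eta/2]$ with $(1+\delta)\gamma<\gamma_*$. Let $\rho\le\rho_0\le\min(1,\rho_1/2)$, and let $v$ and $T$ be as in the theorem. The time $T$ exists for small $\eps_0$, since $\|\ell(0)\|<\rho$ and $\|\ell(t)\|\to\infty$. We have $\|v\|^{1+\delta}\le\|Pv\|\le Ce^{-\gamma_*T}$, and hence
\begin{align}\label{eq:small}
e^{\gamma T}\|v\|\le C\|v\|^{1-(1+\delta)\gamma/\gamma_*}\longrightarrow0\qquad\mbox{as }\|v\|\to0.
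\end{align}
Thus for small $\eps_0$ we have $e^{\gamma T}\|Qv\|\le\rho^{1+\eta}$, so that $A(T)\le2\rho\le\rho_1$ and $F(T)\le C\rho^{1+\eta}$. Now \eqref{eq:w} and \eqref{eq:A} give
\begin{align}\label{eq:before2}
\|\theta(t)\|\le C\rho\,e^{-\gamma(T-t)},\qquad0\le t\le T,
\end{align}
which implies \eqref{eq:before}. The first bound in \eqref{eq:escape} follows from \eqref{eq:wL2}. For the second, choose $n_0$ with $\|\Pi_{n_0}z\|\ge\frac34\|z\|$ on $E$, and decrease $\rho_0$ so that $C\rho_0^\delta\le1/4$.

Solutions in $C([0,\infty);H^s)$, $s\ge1$, are admissible. Taking $v=\eps\phi$ with $\phi$ smooth and $P\phi\neq0$, we see that $\theta_0$ is $(H^s,L^2)$ unstable.
\end{proof}

\begin{remark}
Let $z\in E$ be real with $0<\|z\|\le\rho_1$, and apply \eqref{eq:wL2} with $v=e^{-nL}z$ and $T=n$. Here $Qv=0$. Shift time by $n$ and let $n\to\infty$. By the Arzel\`a-Ascoli theorem in the weak topology and the weak continuity of $N$, a subsequence converges to a weak solution on $(-\infty,0]$ with
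\begin{align*}
\|\theta(t)-e^{tL}z\|\le C\|e^{tL}z\|^{1+\eta/2},\qquad t\le0.
\end{align*}
So each leading unstable mode is the asymptotic profile of an orbit issuing from $\theta_0$.
\end{remark}

\section{Stable spectrum and vanishing dissipation}\label{sec:further}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
We may assume $v\ne0$. Put $A(t)=e^{\gamma t}\|v\|$. Part (1) is Proposition~\ref{prop:boot} with $\gamma_+=\gamma$, where $\sigma$ is given by Lemma~\ref{lem:spec} with $\gamma_0=\gamma$.

For (2), take $\sigma=\alpha$, $\eta=\sigma/4$, $\gamma'\in(\lambda,\gamma)$ and $\Gamma>2|\gamma|$. Interpolation gives
\begin{align*}
2(Kh,h)-2\kappa\|h\|_\beta^2\le-\Gamma\|h\|^2+C\|h\|_{-\sigma}^2 .
\end{align*}
Strong admissibility and Gronwall's lemma then yield
\begin{align*}
\|\theta(t)\|^2\le y(t):=e^{-\Gamma t}\|v\|^2+C\int_0^te^{-\Gamma(t-\tau)}\|\theta(\tau)\|_{-\sigma}^2\,d\tau .
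\end{align*}
Suppose that $y\le R^2A^2$ on $[0,T']$. We use \eqref{eq:duh}, Lemma~\ref{lem:step}, and \eqref{eq:weakdich} at the rate $\gamma'$. Since $A\le\rho_0$, they give $\|\theta\|_{-\sigma}\le C(1+R^{1+\eta}\rho_0^\eta)A$ on $[0,T']$. Hence $y\le C(1+R^{1+\eta}\rho_0^\eta)^2A^2<R^2A^2$ there, if $R$ is large and then $\rho_0$ is small. The conclusion follows by continuity of $y$.
\end{proof}

The next proof is an invariant cone argument of a classical kind (cf.~\cite[Section 5.1]{H}), carried out with the two norms used above. The corresponding linear statement for the Navier-Stokes equations is in \cite{SF}.

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
Let $L,P,Q,E,\sigma,\eta,\gamma$ be as in the proof of Theorem~\ref{thm:main} for the inviscid problem at $\theta_0$. Fix $\gamma<\gamma_1<\gamma_2<\lambda$, a norm $|\cdot|$ on $E$ with $|e^Lz|\ge e^{\gamma_2}|z|$, and a trigonometric polynomial $\phi$ with $P\phi\ne0$. Below, $C$ is independent of $\delta\le1$, $\eps$ and $R$.

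A perturbation $\theta$ of $\tilde\theta_0$ solves $\partial_t\theta=L\theta+G$, where by \eqref{eq:B}
\begin{align*}
G=B(\tilde\theta_0-\theta_0,\theta)-\kappa\Lambda^{2\beta}\theta+N(\theta),\qquad\|G\|_{-4}\le C(\delta+\|\theta\|)\|\theta\|.
\end{align*}
Since $\|q\|=\|\theta\|$ for $\alpha=1$, the energy inequality gives
\begin{align*}
\|\theta(t)\|^2\le y(t):=\|\eps\phi\|^2+\int_0^t\big(C_K\|\theta\|_{-\sigma}+2\delta\|\theta\|\big)\|\theta\|\,d\tau .
\end{align*}
Put $y_j=y(j)^{1/2}$ and $p_j=|P\theta(j)|$. Then $y_j\le y_{j+1}\le Cy_j$ and $y_0\le Cp_0$. If $y_j\le\delta$, the proof of Lemma~\ref{lem:step} gives
\begin{align}\label{eq:step2}
\|\theta(t)-e^{(t-j)L}\theta(j)\|_{-\sigma}\le C\delta^\eta y_j,\qquad j\le t\le j+1.
\end{align}

Let $R$ be large, and then let $\delta$ be so small that $R\delta^\eta$ is small. Suppose that $y_n\le\delta$ and that $y_j\le Rp_j$ for all $j\le n$. Since $P$ is bounded on $H^{-\sigma}$, \eqref{eq:step2} implies
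\begin{align*}
p_{j+1}\ge(e^{\gamma_2}-CR\delta^\eta)p_j\ge e^{\gamma_1}p_j,\qquad j\le n.
\end{align*}
Applying $Q$ to \eqref{eq:duh} and using \eqref{eq:weakdich}, we get for $j\le n$
\begin{align*}
\|Q\theta(j)\|_{-\sigma}\le Ce^{\gamma j}p_0+CR\delta^\eta\sum_{i<j}e^{\gamma(j-i)}p_i\le Cp_j .
\end{align*}
With \eqref{eq:step2}, this shows that $\|\theta\|_{-\sigma}+\delta\|\theta\|\le Cp_j$ on $[j,j+1]$. Also $\|\theta\|\le CRp_j$ there. Hence
\begin{align*}
y_{n+1}^2\le Cp_0^2+CR\sum_{j\le n}p_j^2\le CRp_{n+1}^2\le R^2p_{n+1}^2 .
\end{align*}
By induction, $y_n\le Rp_n$ and $p_n\ge e^{\gamma_1n}p_0$ hold up to and including the first $n$ with $y_n>\delta$. Since $p_n\le C\|\theta(n)\|\le Cy_n$, this $n$ exists and is at most $C\log(1/\eps)$. At that time $\|\theta(n)\|\ge\delta/(CR)$, which we take as $\rho$.
\end{proof}

\begin{remark}\label{rem:ex}
The regime $\lambda<\mu$ does occur for inviscid QG. For suitable $m$, the shear flow $q_0=(\sin mx_2,0)$, with $\theta_0=-\cos mx_2$, has an unstable eigenvalue \cite{FS}. Let
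\begin{align*}
\tilde\theta_0=\theta_0+c\sum_{n=1}^{n_1}n^{-2}\sin nx_1\sin nx_2,
\end{align*}
which is steady for a suitable force. The partial sums of $\sum n^{-1}\sin nx$ are uniformly bounded. So for a small fixed $c>0$, Theorem~\ref{thm:unif} applies for every $n_1$. By Theorem~\ref{thm:conv}(1) the state $\tilde\theta_0$ has $\lambda>0$, and the linear energy identity gives $\lambda\le\|\nabla\tilde\theta_0\|_{L^\infty}\le m+\delta$. On the other hand, the origin is a stagnation point at which the velocity gradient has eigenvalues $\pm2^{-1/2}c\sum_{n\le n_1}n^{-1}$. Thus $\mu/\lambda\to\infty$ as $n_1\to\infty$.
\end{remark}

\section{Regularity up to the escape time}\label{sec:reg}

We begin with local existence. For smooth $h$ and $s\ge4$ we have
\begin{align}\label{eq:tame}
|(N(h),\Lambda^{2s}h)|\le C_s\|h\|_4\|h\|_s^2
\end{align}
(cf.~\cite{CCCGW}). Indeed, after symmetrization the left side is the modulus of the sum over $j+k+l=0$ of $\frac16\hat h_j\hat h_k\hat h_l$ times
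\begin{align*}
(j^\perp\cdot l)\Big[|j|^{-\alpha}(|k|^{2s}-|l|^{2s})+|j|^{2s}(|l|^{-\alpha}-|k|^{-\alpha})+\big(|k|^{-\alpha}|l|^{2s}-|l|^{-\alpha}|k|^{2s}\big)\Big].
\end{align*}
This expression is symmetric in $j,k,l$. If $|j|\le|l|\le|k|$, then $|k|\le2|l|$ and each of the three terms in the bracket is at most $C_s|j||l|^{2s-1}$. So the expression is at most $C_s|j|^2|k|^s|l|^s$, and \eqref{eq:tame} follows from $\sum|j|^2|\hat h_j|\le C\|h\|_4$.

By \eqref{eq:Hs}, \eqref{eq:tame} and the Galerkin method, smooth data give rise to a smooth solution, which persists as long as $\|\theta\|_4$ is bounded. During that time it coincides with every admissible solution, and so it satisfies \eqref{eq:before2}.

\begin{proof}[Proof of Theorem~\ref{thm:reg}\emph{(a)}]
As long as $\|\theta\|_4\le1$, we have
\begin{align*}
\frac{d}{dt}\|\theta\|_4^2+2\kappa\|\theta\|_{4+\beta}^2\le C\|\theta\|_4^2 .
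\end{align*}
By interpolation and \eqref{eq:before2}, this gives $\frac{d}{dt}\|\theta\|_4^2+\|\theta\|_4^2\le C\|\theta\|^2\le C\rho^2$ for $t\le T$. If $\eps\|\phi\|_4\le\rho$, we obtain $\|\theta\|_4\le C\rho$. For small $\rho$ this is less than $1$, so the bound continues up to time $T$.
\end{proof}

From now on $\kappa=0$ and $\alpha=1$. We work in H\"older spaces $C^s$, $1<s<2$, whose norm is equivalent to $\sup_n2^{ns}\|\Delta_nh\|_{L^\infty}$, with $\Delta_n$ the Littlewood-Paley projections. We use the standard calculus of pseudo-differential operators, and the fact that an operator of order $m$ lowers H\"older-Zygmund regularity by $m$ \cite{T}. We also need, for $\A$ with smooth symbol $a(x,\xi)$ homogeneous of degree zero in $\xi$ and for divergence-free $u$, the estimate
\begin{align}\label{eq:comm}
\|[u\cdot\nabla,\A]h\|_{C^s}\le C_a\|u\|_{C^s}\|h\|_{C^s}.
\end{align}
To see this, expand $a$ in a Fourier series in $x$, which reduces matters to a Fourier multiplier. In Bony's decomposition, $u\cdot\nabla h-T_u\cdot\nabla h$ is bounded in $C^s$ by $C\|u\|_{C^s}\|\nabla h\|_{L^\infty}$. The commutator of the paraproduct $T_u$ with a multiplier of order zero has order $-1$, with norm at most $C\|\nabla u\|_{L^\infty}$; see \cite[Chapter 2]{BCD}.

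\begin{lemma}\label{lem:holder}
Let $1<s<2$ and $\gamma'>s\mu$. There exist $\tau,\delta_1,C>0$ such that, if $v$ is smooth and $\|v\|_{C^s}\le\delta_1$, then the solution of \eqref{eq:pert} is smooth on $[0,\tau]$ and
\begin{align*}
\sup_{[0,\tau]}\|\theta\|_{C^s}\le C\|v\|_{C^s},\qquad\|\theta(\tau)\|_{C^s}\le e^{\gamma'\tau}\|v\|_{C^s}+C\|v\|.
\end{align*}
\end{lemma}

The proof removes the zeroth order term from the equation by means of the geometric optics amplitude used in \cite{FS}. The point is that the resulting operator grows subexponentially on $C^s$, up to lower order terms.

\begin{proof}
Let $\tau\ge1$. Constants that depend on $\tau$ are written $C_\tau$, and $\delta_1$ will be small depending on $\tau$. The equation is
\begin{align*}
\partial_t\theta+U\cdot\nabla\theta+\mathcal B\theta=0,\qquad U=q_0+q,
\end{align*}
where $\mathcal B$ has symbol $id(x,\xi)$, with $d(x,\xi)=\nabla\theta_0(x)\cdot\xi^\perp/|\xi|$. The Riesz transforms are bounded on $C^s$. So the transport estimate in $C^s$ \cite[Chapter 3]{BCD} and the energy identity give
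\begin{align}\label{eq:crude}
\|\theta(t)\|_{C^s}\le C_\tau\|v\|_{C^s},\qquad\|\theta(t)\|\le C_\tau\|v\|\qquad(0\le t\le\tau).
\end{align}
The solution stays smooth on $[0,\tau]$ because $\nabla U$ and $\nabla\Theta$ stay bounded. The flow $Y_t$ of $U$ and its inverse are bounded in $C^s$ by $C_\tau$. Moreover $\|DY_\tau-DX_\tau\|_{L^\infty}\le C_\tau\delta_1$. As $Y_\tau$ preserves area, for small $\delta_1$ we get $\|D(Y_\tau^{-1})\|_{L^\infty}=\|DY_\tau\|_{L^\infty}\le2\|DX_\tau\|_{L^\infty}$.

Let $\Phi_t(x,\xi)=(X_t(x),DX_t(x)^{-\top}\xi)$, and let $\A(t)$ be the operator with symbol
\begin{align*}
a(t,x,\xi)=\exp\Big(-i\int_0^{\tau-t}d(\Phi_{t'}(x,\xi))\,dt'\Big).
\end{align*}
Then $\A(\tau)=I$ and $\partial_ta+q_0\cdot\nabla_xa-(Dq_0^\top\xi)\cdot\nabla_\xi a=ida$. This says that $\mathcal R=\partial_t\A+[q_0\cdot\nabla,\A]-\A\mathcal B$ has order $-1$. The function $w=\A\theta$ satisfies
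\begin{align*}
\partial_tw+U\cdot\nabla w=\mathcal R\theta+[q\cdot\nabla,\A]\theta .
\end{align*}
Fix $r\in(1,s)$. We integrate along $Y_t$, and use \eqref{eq:comm} together with the chain rule estimate
\begin{align*}
\|h\circ Y_\tau^{-1}\|_{C^s}\le C\|DX_\tau\|_{L^\infty}^s\|h\|_{C^s}+C_\tau\|h\|_{C^r}.
\end{align*}
This yields
\begin{align}\label{eq:transport}
\|\theta(\tau)\|_{C^s}\le C\|DX_\tau\|_{L^\infty}^s\|\A(0)v\|_{C^s}+C_\tau\sup_{[0,\tau]}\big(\|\theta\|_{C^r}+\|\theta\|_{C^s}^2\big).
\end{align}

We claim that for every $\epsilon>0$,
\begin{align}\label{eq:subexp}
\|\A(0)v\|_{C^s}\le C_\epsilon e^{\epsilon\tau}\|v\|_{C^s}+C_\tau\|v\|_{C^r}.
\end{align}
The operators $2^{ns}[\Delta_n,\A(0)]$ have order $s-1$ uniformly in $n$. They contribute only to the last term, as does the lowest frequency block. For the other blocks,
\begin{align*}
\A(0)\Delta_nv(x)=\int_{\mathbb R^2}G_x(y)\,\Delta_nv(x-2^{-n}y)\,dy,\qquad\widehat{G_x}(\xi)=a(0,x,\xi)\chi(\xi),
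\end{align*}
where $\chi\in C_c^\infty(\mathbb R^2\setminus\{0\})$ is a fixed cutoff. It therefore suffices to prove that $\|G_x\|_{L^1}\le C_\epsilon e^{\epsilon\tau}$.

An invertible linear map induces a homeomorphism of the circle of directions, and so preserves total variation. Hence $a(0,x,\cdot)$ has modulus one and total variation at most $4\tau\|\nabla\theta_0\|_{L^\infty}$ on the unit circle. It is thus a superposition of indicator functions of sectors, with total mass at most $C\tau$. These indicators are uniformly bounded multipliers on $L^p(\mathbb R^2)$, $1<p<\infty$, by the boundedness of the Hilbert transform. Applying the multiplier to the inverse Fourier transform of $\chi$, we get $\|G_x\|_{L^p}\le C_p\tau$.

On the other hand, $\|a(0,x,\cdot)\chi\|_{C^3}\le Ce^{C_1\tau}$, so that $|G_x(y)|\le Ce^{C_1\tau}|y|^{-3}$. Splitting the integral at $|y|=e^{C_1\tau}$ gives
\begin{align*}
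\|G_x\|_{L^1}\le C_p\tau\,e^{2C_1\tau(1-1/p)}+C .
\end{align*}
Taking $p$ close to $1$ proves \eqref{eq:subexp}.

To conclude, fix $\epsilon<\gamma'-s\mu$, and then $\tau$ so large that $CC_\epsilon e^{\epsilon\tau}\|DX_\tau\|_{L^\infty}^s\le\frac12e^{\gamma'\tau}$. The remaining terms in \eqref{eq:transport} and \eqref{eq:subexp} are at most $\frac12e^{\gamma'\tau}\|v\|_{C^s}+C_\tau\|v\|$. This follows from \eqref{eq:crude}, the smallness of $\delta_1$, and the inequality $\|h\|_{C^r}\le\epsilon'\|h\|_{C^s}+C_{\epsilon'}\|h\|$ with $\epsilon'$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}\emph{(b)}]
In the proof of Theorem~\ref{thm:main} we may take $\gamma>\mu$. Choose $s\in(1,2)$ and $\gamma'$ with $s\mu<\gamma'<\gamma$, and let $c_n=\|\theta(n\tau)\|_{C^s}$. As long as $n\tau\le T$ and $c_n\le\delta_1$, Lemma~\ref{lem:holder} and \eqref{eq:before2} give
\begin{align*}
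c_{n+1}\le e^{\gamma'\tau}c_n+C\rho\,e^{-\gamma(T-n\tau)}.
\end{align*}
Since $\gamma'<\gamma$, summation gives $c_n\le e^{\gamma T}\eps\|\phi\|_{C^s}+C\rho$. By \eqref{eq:small} the first term is at most $\rho$ for small $\eps$. For small $\rho$ we therefore have $c_n\le C\rho\le\delta_1$ whenever $n\tau\le T$. Lemma~\ref{lem:holder} then shows that the solution is smooth on $[0,T]$, with $\|\theta\|_{C^s}\le C\rho$.
\end{proof}

\begin{remark}
For $\kappa=0$ and $\alpha=1$, Theorem~\ref{thm:reg} covers all unstable shear flows, since these have $\mu=0$. When $0<\lambda\le\mu$, as in Remark~\ref{rem:ex}, we have not proved that a smooth solution survives until time $T$. Theorem~\ref{thm:main} shows that a singularity could not prevent the instability: every admissible continuation follows the linear solution and escapes at the same time.
\end{remark}

\end{document}
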